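\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{holthm}{Holonomy Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{A rectangle cannot contain a single dislocation:\\
A short proof of the Holonomy Theorem for the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A euclidean cone metric on the torus with just two cone points, of
curvature $\pm2\pi/n$, cannot have holonomy group~$C_n$. This theorem of
Izmestiev, Kusner, Rote, Springborn and Sullivan rules out
$5,\!7$-triangulations of the torus and several similar maps. We give a
short elementary proof. Two straight cuts would open a counterexample into
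a rectangle with both cone points inside, which is impossible because the
boundary of a rectangle closes up in the plane. The proof needs neither
complex analysis nor the global study of families of parallel geodesics.
\end{abstract}

\section{Introduction}

Euler's formula forces the vertex degrees of a triangulated torus to
average~$6$. The smallest irregularity this count allows is one vertex of
degree~$5$ together with one of degree~$7$. Let us speak of a
\emph{$k,\!l$-triangulation} when one vertex has degree~$k$, one has
degree~$l$, and the rest have degree~$6$. We use the same notation for
quadrangulations and hexangulations, where the remaining vertices have
degree $4$ and~$3$, respectively. Loops and multiple edges are permitted.
Even so, the smallest irregularity never occurs:

\begin{thm}[Jendrol' \& Jucovi\v{c}~\cite{JJ}]\label{thm:57}
No triangulation of the torus is a $5,\!7$-triangulation.
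\end{thm}

Quadrilateral faces behave in the same way:

\begin{thm}[Barnette, Jucovi\v{c} \& Trenkler~\cite{BJT}]\label{thm:35}
No quadrangulation of the torus is a $3,\!5$-quadrangulation.
\end{thm}

Some other pairs of degrees do occur, but they obstruct colorings:

\begin{thm}[Izmestiev, Kusner, Rote, Springborn \& Sullivan~\cite{IKRSS}]
\label{thm:colors}
The torus carries none of the following:
\begin{enumerate}
\item[(a)] a $2,\!4$-hexangulation with properly $2$-colored vertices;
\item[(b)] a $4,\!8$-triangulation with properly $2$-colored faces;
\item[(c)] a $2,\!6$-quadrangulation with edges in two colors that
alternate around every face.
\end{enumerate}
\end{thm}

In~\cite{IKRSS}, all of these results are traced to one geometric
statement. We recall the definitions and the reduction in
Sections~\ref{sec:cone} and~\ref{sec:holonomy}. Here $C_n$ denotes the
group of rotations through multiples of~$2\pi/n$.

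\begin{holthm}[\cite{IKRSS}]
Let $n\ge2$ be an integer, and let $M$ be a torus with a euclidean cone
metric whose only cone points are $p_+$ and $p_-$, of curvature $2\pi/n$
and $-2\pi/n$. Then $C_n$ is a proper subgroup of the holonomy group $H$
of~$M$.
\end{holthm}

Our purpose is to prove this theorem more simply
(Section~\ref{sec:proof}). Assuming $H=C_n$, we cut $M$ along a straight
closed curve, and then along a common perpendicular of the two resulting
boundary circles. This leaves a rectangle containing $p_+$ and~$p_-$, and
unrolling it into the plane gives a contradiction.

There are two proofs in~\cite{IKRSS}. One sweeps a shortest loop across the
torus and analyzes the position in which it gets stuck. The other
uniformizes the torus and applies the residue theorem. Later treatments in
terms of $k$-differentials and holonomy signatures~\cite{GT,Zhu} also rely
on the theory of elliptic curves. Ferragut \& Petronio~\cite{FP} have an
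elementary topological proof of the special case corresponding to
Theorem~\ref{thm:colors}(a).

We borrow the use of a shortest loop and its angles at~$p_-$
from~\cite{IKRSS}, and our final contradiction goes back to
Dress~\cite{Dre}. What we add is the rectangle, which connects these two
ideas directly. Section~\ref{sec:burgers} compares the arguments in more
detail.

\section{Euclidean cone metrics and shortest paths}
\label{sec:cone}

A surface with a \emph{euclidean cone metric} is locally isometric to the
plane, except at isolated \emph{cone points}. Near such a point it consists
of planar wedges glued around a common apex, with total angle
$\omega\ne2\pi$. The \emph{curvature} of the point is $2\pi-\omega$. We call
a path \emph{straight} if it is locally a euclidean segment and meets cone
points at most at its ends. A straight closed curve meets none at all.

The shortest curves used below all lie in compact surfaces, and exist by
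the Arzel\`a--Ascoli theorem. We need only their local shape.

\begin{lem}\label{lem:local}
Suppose the only cone points are $p_\pm$, of curvature $\pm\kappa$ with
$\kappa>0$. In the interior of the surface, a locally shortest path is
straight except where it passes through~$p_-$. There the angles on its two
sides are
\[
\pi+\alpha\quad\text{and}\quad\pi+(\kappa-\alpha),
\qquad\text{where } 0\le\alpha\le\kappa,
\]
and a small polygonal detour around $p_-$ on the first side turns through
a total angle of~$\pm\alpha$.
\end{lem}

\begin{proof}
An angle smaller than $\pi$ on either side would allow a shortcut. The two
angles add up to $2\pi$ at a regular point, so both equal~$\pi$. At $p_+$
they would add up to $2\pi-\kappa$, which is too little. At $p_-$ they add
up to $2\pi+\kappa$. When the sector of angle $\pi+\alpha$ is unrolled into
the plane, the incoming and outgoing directions differ by~$\alpha$.
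\end{proof}

\section{Holonomy and the proofs of
Theorems~\ref{thm:57}--\ref{thm:colors}}
\label{sec:holonomy}

On an oriented surface, parallel transport around a loop that avoids the
cone points rotates the tangent plane. These rotations, written as unit
complex numbers, form the \emph{holonomy group}~$H$. If the signed turning
angles of a closed polygonal path add up to~$\theta$, then its holonomy
is~$e^{-i\theta}$. In particular, a cone point of curvature $\kappa$
contributes $e^{i\kappa}$ to~$H$.

For completeness, we first derive the combinatorial results from the
Holonomy Theorem, following~\cite[Section~4]{IKRSS}.

\begin{proof}[Proof of Theorems~\ref{thm:57}--\ref{thm:colors}]
Given one of the five forbidden maps, make every face a regular polygon
with unit sides. The two exceptional vertices become the only cone points.
Their curvatures are $\pm2\pi/n$, where $n=6,4,3,3,2$ in the order listed.

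In each face we mark $n$ equally spaced directions. For
Theorems~\ref{thm:57} and~\ref{thm:35}, mark all directions parallel to the
sides. For Theorem~\ref{thm:colors}, call the colors black and white, and
mark the directions of the sides (a)~oriented from black to white, or
(b)~oriented with the black face on the left; in case~(c), mark the two
directions parallel to the black sides. In every case the markings agree
across each edge. Parallel transport therefore preserves them, so
$H\subseteq C_n$, contrary to the Holonomy Theorem.
\end{proof}

\section{Proof of the Holonomy Theorem using a rectangle}
\label{sec:proof}

We make three cuts, each along a shortest curve; see
Figure~\ref{fig:rectangle}. The assumption $H=C_n$ serves only to keep the
first two away from~$p_-$.

\begin{proof}[Proof of the Holonomy Theorem]
Put $\kappa=2\pi/n$. A loop around $p_+$ shows that $C_n\subseteq H$.
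Suppose that $H=C_n$.

\emph{First cut.}
Take a non-contractible closed curve $\gamma$ of least length. It is
simple, since otherwise it would split into two shorter closed curves, not
both contractible. If it passes through~$p_-$, the detour of
Lemma~\ref{lem:local} gives $e^{i\alpha}\in H$, so $\alpha$ is $0$
or~$\kappa$. Then $\gamma$ has angle $\pi$ on one side, and we replace it by
a nearby parallel curve on that side. Thus we may take $\gamma$ to be
straight. Cutting along it gives an annulus, bounded by two straight
circles of equal length.

\emph{Second cut.}
Take a shortest path $\delta$ in the annulus from one circle to the other.
It is simple, and meets the circles only at its ends, at right angles.
Close it up in $M$ by an arc of~$\gamma$, if necessary. Since $\delta$
leaves $\gamma$ on one side and returns from the other, this adds a left
and a right quarter turn, which cancel. So if $\delta$ passes
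through~$p_-$, we again get $e^{i\alpha}\in H$, and again replace $\delta$
by a nearby parallel on the side with angle~$\pi$. Now $\delta$ is straight
and perpendicular to both circles. Cutting along it gives a disk $R$ with
$p_\pm$ in its interior. Like a rectangle, $R$ has four straight sides,
four right angles, and opposite sides of equal length.

\emph{Third cut.}
Take a shortest path $\sigma$ in $R$ from $p_+$ to~$p_-$. As $R$ has no
boundary angle exceeding~$\pi$, this path stays in the interior, so it is a
simple straight segment. Slitting $R$ along $\sigma$ gives an annulus with
no cone points in its interior. Unroll this annulus into the plane, by
continuing a local isometry $f$ along paths. The outer boundary unrolls to
a euclidean rectangle, returning to its initial position and direction.
Since this loop generates the fundamental group, $f$ is single-valued.
Hence both banks of the slit are mapped onto the segment from $f(p_+)$
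to~$f(p_-)$, and the angle between them at $p_+$ is a multiple of~$2\pi$.
But this angle is $2\pi-\kappa$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \filldraw[fill=black!8] (0,0) rectangle (4.4,2.6);
  \draw (0.2,0)--(0.2,0.2)--(0,0.2)
        (4.2,0)--(4.2,0.2)--(4.4,0.2)
        (0.2,2.6)--(0.2,2.4)--(0,2.4)
        (4.2,2.6)--(4.2,2.4)--(4.4,2.4);
  \node[below] at (2.2,0) {$\gamma$};
  \node[above] at (2.2,2.6) {$\gamma$};
  \node[left] at (0,1.3) {$\delta$};
  \node[right] at (4.4,1.3) {$\delta$};
  \draw[very thick] (1.3,1.0)--(3.1,1.6) node[midway,above] {$\sigma$};
  \fill (1.3,1.0) circle (2pt) node[left] {$p_+$};
  \fill (3.1,1.6) circle (2pt) node[right] {$p_-$};
  \begin{scope}[shift={(7.8,1.3)}]
    \fill[black!8] (0,0)--(30:1) arc (30:330:1)--cycle;
    \draw[very thick] (30:1.9)--(0,0)--(-30:1.9);
    \draw[dashed] (30:1.9)--(-30:1.9);
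    \node at (0.65,0) {$\kappa$};
    \fill (0,0) circle (2pt) node[left] {$p_+$};
    \fill (30:1.9) circle (2pt) node[right] {$p_-$};
    \fill (-30:1.9) circle (2pt) node[right] {$p_-$};
  \end{scope}
\end{tikzpicture}
\caption{The disk $R$, slit along $\sigma$ (left, schematic), is a flat
annulus. Its outer boundary closes up in the plane, so its inner boundary
must close up too. But the two banks of the slit unroll with a gap between
their ends (right).}
\label{fig:rectangle}
\end{figure}

\begin{rmk}
The integrality of $n$ plays no real part. For two cone points of any
curvatures $\pm\kappa$ with $0<\kappa<2\pi$, the same three cuts show that
$H$ contains some $e^{i\alpha}$ with $0<\alpha<\kappa$. This form of the
theorem is also implicit in the metric proof in~\cite{IKRSS}.
\end{rmk}

\section{Burgers vectors and the earlier proofs}
\label{sec:burgers}

A pair of opposite cone points is known in crystallography as a
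\emph{dislocation}, and the gap in Figure~\ref{fig:rectangle} is its
\emph{Burgers vector}. That this vector cannot vanish is the idea behind a
theorem of Dress~\cite{Dre} on triangulations of the plane, as explained
in~\cite[Section~7]{IKRSS}. Our third cut is a version of that argument.
The formulation with the two banks of a slit was used by
Izmestiev~\cite[Section~3.4]{Izm} for spherical cone metrics.

The same section of~\cite{IKRSS} records a suggestion of physicists: the
boundary of a fundamental domain of the torus ought to have zero Burgers
vector, which would prove Theorem~\ref{thm:57}. The objection raised there
is that opposite sides of the domain may be glued by rotations. The
argument then gives only a weaker statement, which did not appear to
suffice for the combinatorial theorems. Our first two cuts remove this
objection. When $H=C_n$, they produce a convex fundamental domain whose
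boundary does close up, and for this domain the physicists' argument is
correct.

The metric proof in~\cite[Section~5]{IKRSS} starts from the same shortest
loop as ours and makes the same observation about its angles. It then has
to follow parallel loops for as long as they exist. The loop is moved until
it reaches~$p_-$, and moved again until it first touches its earlier
position. One must determine where this contact can occur and identify the
unswept region as a digon around~$p_+$. The angles of that digon finally
give the holonomy of a path across the swept cylinder. In the proof above,
curves are moved only by arbitrarily small amounts, so there is no limiting
position to analyze. One local observation, used twice, replaces the sweep.

The conformal proof in~\cite[Section~6]{IKRSS} is brief once its tools are
granted: the complex structure at the cone points, the uniformization of
the torus, and the residue theorem. It also gives information about metrics
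with more cone points, which ours does not. For the Holonomy Theorem
itself, the existence of shortest curves and plane geometry are enough.

\end{document}
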